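\documentclass[a4paper,twoside,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[subsection]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newcommand{\CC}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Solvable groups and rational curves on powers of a curve.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C$ be a smooth complex projective curve of genus $g\geq 10^7$ and let $G\subset S_n$ be a transitive solvable group. We prove the strong Green--Griffiths--Lang conjecture for $C^n/G$: all its rational, elliptic and entire curves lie in one proper closed subset. The bound on $g$ depends neither on $n$ nor on $G$. Moreover, the $n$ branches of any parametrization of $C$ by radicals lie in a fixed subvariety of $C^n$ whose codimension grows linearly with $n$. Zariski conjectured that a very general $C$ has no such parametrization at all; this we do not prove.
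\end{abstract}

\section{Introduction.}
Let $C$ be a smooth complex projective curve of genus $g$, with function field $F$. Let $\CC(t)^{sol}$ be the union of the finite solvable Galois extensions of $\CC(t)$. A {\it parametrization of $C$ by radicals} is an embedding $F\subset\CC(t)^{sol}$ over $\CC$. Its {\it degree} is $n=[F(t):\CC(t)]$. The $n$ conjugates of the embedding are algebraic functions $\xi_1(t),\dots,\xi_n(t)$ with values in $C$, the {\it branches} of the parametrization. They are permuted by a transitive solvable group $G\subset S_n$.

If $t\in F$, this is a map $C\to\PP^1$ with solvable monodromy. Zariski \cite{Z} proved, by counting moduli, that a very general curve of genus $g\geq7$ has no such map. In fact its indecomposable maps have alternating or symmetric monodromy, see \cite{GM} and \cite{GS}. Brivio and Pirola \cite{BP} realized the large alternating groups on every surface, and drew attention to the solvable case in higher dimension.

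Zariski conjectured that his theorem remains true without the assumption $t\in F$. The two problems are different, as Pirola and Schlesinger showed \cite{PS}. In the second one the solvable map lives on an unknown covering of $C$, so the count of moduli no longer applies, and the number and the orders of the radicals are unbounded.

A parametrization by radicals gives a rational curve in $C^n/G$. Rawson \cite{R} showed that these quotients are of general type in genus at least $5$, and drew consequences for solvable points from the Bombieri--Lang conjecture. The case $n=5$ is studied in \cite{Do}. The Green--Griffiths--Lang conjecture therefore predicts that their rational curves are not Zariski dense. Hyperbolicity results for symmetric powers of varieties of higher dimension are proved in \cite{CCR}; for hypersurfaces they require a degree which grows with $n$. For Zariski's problem one needs a single curve and all $n$. Our result is the following:

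\medskip\noindent
{\bf Theorem 1} {\it Let $C$ be any curve of genus $g\geq10^7$. For every $n$ there is a closed subset $Z_n\subset C^n$ with
$$\operatorname{codim}Z_n\geq\frac{n}{12000\sqrt g},$$
which contains the curve $(\xi_1(t),\dots,\xi_n(t))$ for every parametrization of $C$ by radicals of degree $n$.}

\medskip
It will be proved together with a geometric statement. Degrees of curves in $C^n/G$ are taken with respect to the ample class whose pull back to $C^n$ is $\sum_i pr_i^*(\text{point})$.

\medskip\noindent
{\bf Theorem 2} {\it Let $C$ be a curve of genus $g$ and let $G\subset S_n$ be transitive. Assume that either $G$ is solvable and $g\geq10^7$, or, for some $k\geq4$, the group $A_{k+1}$ is not a quotient of a subgroup of $G$ and $g\geq10^6k^4$. Then there is a proper closed subset $Z\subset C^n/G$ with the following properties:
\begin{enumerate}
\item[(i.)] if $B$ is a smooth projective curve and $B\to C^n/G$ is a non constant map of degree $d$ whose image is not contained in $Z$, then
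$$2g(B)-2\geq\frac{g-1}{n}\,d;$$
\item[(ii.)] every non constant holomorphic map $\CC\to C^n/G$ has its image in $Z$.
\end{enumerate}}

So, for large $g$, rational curves can be dense in $C^n/G$ only if $G$ involves an alternating group of degree at least a constant times $g^{1/4}$. Some restriction on $G$ is necessary, since $C^n/S_n$ is uniruled for $n>g$.

The method is as follows. At a branch point of a solvable covering, the branches come together in whole blocks. The union of the corresponding diagonals of $C^n$ is very large, but in a given block only exponentially many patterns involve $s$ branches, see 2.2. Each pattern imposes an exponentially small proportion of conditions on the sections of a line bundle, see 3.2. An induction on the blocks then produces one section which vanishes to high order along all of them, see section 4. Off its zero locus, the ramification of the covering is at most $3000\sqrt g$ times the degree of the map to $C$, whatever $n$ is. For a covering of $\PP^1$, the Riemann--Hurwitz formula requires at least $2g-2$ times that degree.

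The use of an auxiliary section and of its derivatives comes from the Thue--Siegel--Roth method. The induction is a simple case of the local lemma for subspaces of Ambainis, Kempe and Sattath \cite{AKS}. The weights of 3.1 are the usual ones for arcs on a quotient singularity, see \cite{DL}.

Finally, we apply the method to hypersurfaces, see 5.4. We stress that Zariski's conjecture is not settled here: we confine the parametrizations by radicals, but we do not exclude them. The remark in 5.3 states what is missing.

\section{Preliminaries}
\subsection{Monodromy}
Let $X$ be a projective variety with an ample divisor $H$. If $X$ is a curve, $H$ will be a point. A group $G\subset S_n$ acts on $X^n$ on the right, by $(x\gamma)_i=x_{\gamma(i)}$. We denote by $\supp\gamma$ the set of indices moved by $\gamma$.

An {\it equivariant curve} in $X^n$ consists of a Galois covering $\tilde D\to B$ of smooth connected projective curves, with group $\Gamma\subset G$, and of a non constant $\Gamma$-equivariant map $\xi=(\xi_1,\dots,\xi_n)\colon\tilde D\to X^n$. These arise in two ways.
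\begin{enumerate}
\item[(a)] A parametrization of $C$ by radicals gives one with $B=\PP^1$ and $\Gamma=G$ transitive: $\tilde D$ corresponds to the normal closure of $F(t)\colon\CC(t)$.
\item[(b)] A non constant map $B\to X^n/G$ gives one, if its image is not contained in the image of the diagonals $x_i=x_j$. Here $\tilde D$ is the normalization of a component of $B\times_{X^n/G}X^n$ dominating $B$, and $\Gamma$ is the stabilizer of this component.
\end{enumerate}

Let $z\in\tilde D$ have ramification index $e_z$, and let $t$ be a local coordinate on $B$ centred at the image of $z$. We denote by $\gamma_z$ the generator of the stabilizer of $z$ which multiplies $t^{1/e_z}$ by $\exp(2\pi\sqrt{-1}/e_z)$. Set
\begin{equation}\label{def}
d=\frac1{|\Gamma|}\sum_{i=1}^n\deg\xi_i^*H,\qquad
\rho=\frac1{|\Gamma|}\sum_{z\in\tilde D}e_z\,|\supp\gamma_z|.
\end{equation}
In case (b), $d$ is the degree of $B\to X^n/G$. The number $\rho$ is the sum, over the branch points in $B$, of the number of indices moved by the local monodromy.

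\begin{lem}\label{RH}
Assume that $2g(D)-2\geq\epsilon\deg\pi^*H$ for every non constant map $\pi\colon D\to X$ from a smooth connected projective curve. Then for every equivariant curve there is an integer $1\leq n'\leq n$ such that
$$n'\,(2g(B)-2)\geq\epsilon d-\rho.$$
\end{lem}
\begin{proof}
Choose one index $i$ in each $\Gamma$-orbit on which the $\xi_i$ are non constant, and let $\Gamma_i$ be its stabilizer. Then $\xi_i$ factors through $D_i=\tilde D/\Gamma_i$, and the degrees of the maps $D_i\to X$ add up to $d$. The coverings $D_i\to B$ have total degree $n'\leq n$ and total ramification at most $\rho$. Hence
$\epsilon d\leq\sum_i(2g(D_i)-2)\leq n'(2g(B)-2)+\rho$.
\end{proof}

For $X=C$ the hypothesis holds with $\epsilon=2g-2$.

\subsection{Permutation groups}
Let $G\subset S_n$ be transitive. Fix a maximal chain of $G$-invariant partitions of $\{1,\dots,n\}$, ordered by refinement. The members of these partitions will be called {\it blocks}. A block $\Delta$ with more than one element is the union of at least two blocks of the next finer partition, its {\it children}. By maximality, the stabilizer of $\Delta$ acts primitively on them.

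Let $\gamma\in G$ stabilize $\Delta$ and move some of its children. Let $\Sigma$ be the union of the children which are moved. The restriction $\sigma=\gamma_{|\Sigma}$ has no fixed points. We call it an {\it elementary permutation at $\Delta$}, with support $\Sigma$. We extend it by the identity outside $\Sigma$; the extension need not belong to $G$.

\begin{lem}\label{dec}
Every $\gamma\in G$ is a product of elementary permutations with disjoint supports.
\end{lem}
\begin{proof}
If $\gamma$ stabilizes a block, it stabilizes all the blocks containing it. So for each $i\in\supp\gamma$ there is exactly one block $\Delta$ stabilized by $\gamma$ such that $i$ lies in a moved child of $\Delta$, namely the smallest stabilized block containing $i$. Thus the supports of the elementary permutations defined by $\gamma$ form a partition of $\supp\gamma$.
\end{proof}

We say that $G$ is {\it $\kappa$-sparse} if, for every block $\Delta$ and every $s$, there are at most $\kappa^s$ elementary permutations at $\Delta$ whose support has $s$ elements.

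\begin{prop}\label{sparse}
Let $G\subset S_n$ be transitive.
\begin{enumerate}
\item[(i.)] If $G$ is solvable, it is $9$-sparse.
\item[(ii.)] If $k\geq4$ and $A_{k+1}$ is not a quotient of a subgroup of $G$, then $G$ is $3k^2$-sparse.
\end{enumerate}
\end{prop}
\begin{proof}
i) A primitive solvable group is a group of affine transformations of a finite vector space. So each of its non trivial elements moves at least half of the points, and $s\geq|\Delta|/2$. By Dixon \cite{Di}, a solvable permutation group of degree $m$ has order at most $24^{(m-1)/3}<3^m$. Hence the group induced on $\Delta$ has at most $3^{|\Delta|}\leq9^s$ elements.

ii) We use two results which depend on the classification of finite simple groups. By \cite{M}, a permutation group of degree $m$ with no composition factor $A_j$, $j>k$, has order at most $k!^{(m-1)/(k-1)}\leq k^m$. By \cite{LS}, in a primitive group of degree $m$ every non trivial element moves at least $m/3$ points, unless the group lies between $A_a^r$ and $S_a\wr S_r$, in the product action on $r$-tuples of $b$-subsets of $\{1,\dots,a\}$.

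In this last case our hypothesis gives $a\leq k$. A permutation sending $i$ to $j\neq i$ moves all the $b$-subsets which contain $i$ and not $j$, and their proportion is $b(a-b)/a(a-1)\geq1/a$. An element which permutes the $r$ factors non trivially fixes at most half of the tuples. So in all cases, if $\Delta$ has $m$ children, an elementary permutation moves $s'\geq m/k$ of them.

Given $s$, the number $s'\leq s$ is determined, and there are at most $\binom m{s'}\leq(em/s')^{s'}\leq(3k)^s$ choices for $\Sigma$. The stabilizer of $\Sigma$ induces on it a group of order at most $k^s$. This concludes the proof.
\end{proof}

\subsection{Notations}
In sections 3, 4 and 5.1, $C$ is a curve of any genus $g\geq0$, with canonical bundle $K$. We fix an integer $\lambda\geq1$ and set
$$\tau=2g+1,\qquad N=\lambda\tau.$$
Let $L$ be a line bundle of degree $N$ on $C$, let $V=H^0(C,L)$ and $M=\dim V$. By Riemann--Roch, $M\geq N+1-g\geq N/2$. For a finite set $\Sigma$, we identify $V^{\otimes\Sigma}$ with $H^0(C^\Sigma,L^{\boxtimes\Sigma})$.

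\section{Sections vanishing along ramified arcs.}
\subsection{The order attached to a permutation}
Let $\sigma$ be a permutation of a finite set $\Sigma$, and let $Y_\sigma\subset C^\Sigma$ be its fixed locus. It is a product of copies of $C$, one for each cycle of $\sigma$, the cycles of length $1$ being included. A {\it $\sigma$-arc} is a germ $(x_i(t))_{i\in\Sigma}$ with values in $C^\Sigma$, holomorphic in some root of $t$, such that continuation once around $t=0$ turns $x_i$ into $x_{\sigma(i)}$. Its centre lies in $Y_\sigma$. For instance, an equivariant curve is a $\gamma_z$-arc near $z$.

A holomorphic function, or a section of a line bundle, has {\it $\sigma$-order at least $w$} if it is $O(|t|^w)$ along every $\sigma$-arc in its domain. These functions form an ideal sheaf ${\cal I}_{\sigma,w}$.

Let us describe it near a point of $Y_\sigma$. For each cycle $c=(i_0,\dots,i_{\ell-1})$, use the same local coordinate on the $\ell$ corresponding factors, and set
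$$u_{c,j}=\frac1\ell\sum_{h=0}^{\ell-1}\zeta^{-hj}x_{i_h},\qquad 0\leq j<\ell,\qquad\zeta=\exp(2\pi\sqrt{-1}/\ell).$$
The $u_{c,j}$ are local coordinates on $C^\Sigma$, and $Y_\sigma$ is defined by those with $j\geq1$. We give $u_{c,j}$ the {\it weight} $j/\ell$. The $\sigma$-arcs are exactly the germs with $u_{c,j}\in t^{j/\ell}\CC\{t\}$ for all $c,j$. Testing on the arcs $u_{c,j}=b_{c,j}t^{j/\ell}$, with arbitrary small constants $b_{c,j}$, we see that {\it a germ has $\sigma$-order at least $w$ if and only if all the monomials of its Taylor series have weight at least $w$}.

\begin{lem}\label{ord}
\begin{enumerate}
\item[(a)] Let $\sigma=\sigma_1\cdots\sigma_r$, with disjoint supports. A section of $\sigma_h$-order at least $w_h$ for each $h$ has $\sigma$-order at least $\sum w_h$.
\item[(b)] The derivation $\partial/\partial x_i$ lowers the $\sigma$-order by at most $1$. It does not lower it if $\sigma(i)=i$.
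\end{enumerate}
\end{lem}
\begin{proof}
a) We have $Y_\sigma\subset Y_{\sigma_h}$. The coordinates attached to $\sigma$ and to $\sigma_h$ differ only by a linear change among variables of $\sigma_h$-weight $0$. The $\sigma$-weight of a monomial is the sum of its $\sigma_h$-weights.

b) If $i$ belongs to the cycle $c$, then $\partial/\partial x_i$ is a constant linear combination of the $\partial/\partial u_{c,j}$. The weights of the $u_{c,j}$ are less than $1$, and the only weight is $0$ when $c$ has length $1$.
\end{proof}

\subsection{Counting conditions}
\begin{prop}\label{count}
Let $\sigma$ be a permutation without fixed points of a set $\Sigma$ with $s$ elements. Let $W_\sigma\subset V^{\otimes\Sigma}$ be the space of sections of $\sigma$-order at least $\tau s$. Then
$$\operatorname{codim}W_\sigma\leq(\eta M)^s,\qquad\text{where}\quad\eta=\frac{45\sqrt{\lambda+2g}}{\lambda}.$$
\end{prop}
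\begin{proof}
Set ${\cal I}={\cal I}_{\sigma,\tau s}$. The codimension is at most $h^0(L^{\boxtimes\Sigma}\otimes{\cal O}/{\cal I})$. Let $\ell_c\geq2$ be the length of the cycle $c$.

Under the cyclic permutations of the single cycles, the conormal bundle of $Y_\sigma$ splits into line bundles generated locally by the $du_{c,j}$, $1\leq j<\ell_c$. Each of them is isomorphic to $pr_c^*K$. Locally, ${\cal I}$ is generated by monomials in these $u_{c,j}$. So the powers of the ideal of $Y_\sigma$ induce a finite filtration of ${\cal O}/{\cal I}$, whose graded sheaf is a sum of line bundles on $Y_\sigma$. There is one summand for each monomial $\prod u_{c,j}^{a_{c,j}}$ of weight $w(a)<\tau s$, and it is $\boxtimes_cK^{|a_c|}$, where $|a_c|=\sum_ja_{c,j}$.

The restriction of $L^{\boxtimes\Sigma}$ to $Y_\sigma$ is $\boxtimes_cL^{\ell_c}$. By the K\"unneth formula,
$$\operatorname{codim}W_\sigma\leq\sum_{w(a)<\tau s}\ \prod_c\bigl(\ell_cN+1+2g|a_c|\bigr).$$
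Multiply each term by $e^{s-w(a)/\tau}\geq1$ and extend the sum to all $a$. We obtain
\begin{equation}\label{prod}
\operatorname{codim}W_\sigma\leq\prod_ce^{\ell_c}Q_{\ell_c},
\end{equation}
where, setting $q_j=e^{-j/\ell\tau}$,
$$Q_\ell=\sum_{a\in{\bf N}^{\ell-1}}(\ell N+1+2g|a|)\prod_{j=1}^{\ell-1}q_j^{a_j}
=\Bigl(\ell N+1+2g\sum_{j=1}^{\ell-1}\frac{q_j}{1-q_j}\Bigr)\prod_{j=1}^{\ell-1}\frac1{1-q_j}.$$

Since $e^y-1\geq y$, we have $q_j/(1-q_j)\leq\ell\tau/j$ and $1/(1-q_j)\leq2\ell\tau/j$. So the first factor of $Q_\ell$ is at most $\ell^2\tau(\lambda+2g)$. The second one is at most $(2\tau)^{\ell-1}\ell^\ell/\ell!\leq(2e\tau)^{\ell-1}$. Using $M\geq\lambda\tau/2$, we find
$$\frac{e^\ell Q_\ell}{M^\ell}\leq\frac{\ell^2}{2e}\Bigl(\frac{4e^2}\lambda\Bigr)^\ell(\lambda+2g).$$
For $\ell\geq2$ we have $\ell^2/2e\leq(3/2)^\ell$ and $\lambda+2g\leq(\lambda+2g)^{\ell/2}$. As $6e^2<45$, the right hand side is at most $\eta^\ell$. The result follows from (\ref{prod}), because $\sum\ell_c=s$.
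\end{proof}

\section{Main construction.}
In this section $G\subset S_n$ is transitive and $\kappa$-sparse, and we assume
\begin{equation}\label{lambda}
\lambda^2\geq(180\kappa)^2(\lambda+2g),
\end{equation}
that is, $2\kappa\eta\leq1/2$. Note that $n$ does not occur in this condition.

\subsection{A space of sections for each block}
We define subspaces $U_\Delta\subset V^{\otimes\Delta}$ by induction on the blocks. If $\Delta$ has one element, $U_\Delta=V$. Otherwise let $T=\bigotimes U_{\Delta'}$, the product being over the children $\Delta'$ of $\Delta$, and set
$$U_\Delta=T\cap\bigcap_\sigma\bigl(W_\sigma\otimes V^{\otimes(\Delta-\Sigma)}\bigr).$$
Here $\sigma$ runs over the elementary permutations at $\Delta$, and $\Sigma$ is the support of $\sigma$.

\medskip\noindent
{\bf Claim 1:} {\it For every block, $\dim U_\Delta\geq2(M/2)^{|\Delta|}$.}

\medskip
This is an equality if $|\Delta|=1$. Assume it for the children of $\Delta$, and fix $\sigma$, with $|\Sigma|=s$. Since $\Sigma$ is a union of children, we can write $T=T_\Sigma\otimes T'$, with $T_\Sigma\subset V^{\otimes\Sigma}$ and $\dim T_\Sigma\geq(M/2)^s$. The condition given by $\sigma$ cuts on $T$ the subspace $(T_\Sigma\cap W_\sigma)\otimes T'$. By pr.~\ref{count}, its codimension in $T$ is at most
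$$(\eta M)^s\dim T'\leq(2\eta)^s\dim T.$$
There are at most $\kappa^s$ permutations $\sigma$ for each $s\geq2$. So the codimension of $U_\Delta$ in $T$ is at most
$$\sum_{s\geq2}(2\kappa\eta)^s\dim T\leq\tfrac12\dim T.$$
Finally $\Delta$ has at least two children, so $\dim T\geq4(M/2)^{|\Delta|}$. This proves the claim.

\subsection{The auxiliary section}
{\bf Claim 2:} {\it There is a non zero section $\Phi\in H^0(C^n,L^{\boxtimes n})$ which has $\gamma$-order at least $\tau\,|\supp\gamma|$ for every $\gamma\in G$.}

\medskip
By Claim 1 we can choose $\Phi\neq0$ in $U_{\{1,\dots,n\}}$. For every block $\Delta$, it belongs to the tensor product of $U_\Delta$ with the remaining factors $V$. Hence it has $\sigma$-order at least $\tau|\supp\sigma|$ for every elementary permutation $\sigma$. We conclude by lemma \ref{dec} and lemma \ref{ord} a).

\section{The main result.}
\subsection{Technical lemma}
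\begin{lem}\label{tech}
Let $G$, $\lambda$ and $\Phi$ be as in section 4, and let $\xi\colon\tilde D\to C^n$ be an equivariant curve with group $\Gamma\subset G$.
\begin{enumerate}
\item[(a)] If $\xi^*\Phi\neq0$, then $\rho\leq\lambda d$.
\item[(b)] Assume that $\Gamma$ is transitive, and let $\mu$ be the least multiplicity of $\Phi$ at a point of $\xi(\tilde D)$. Then
$$(n\tau-\mu)\,\rho\leq\bigl(n\lambda\tau+(2g-2)\mu\bigr)\,d.$$
\end{enumerate}
\end{lem}
\begin{proof}
a) The section $\xi^*\Phi$ has $\lambda\tau|\Gamma|d$ zeros, counted with multiplicity. Near $z$ the map $\xi$ is a $\gamma_z$-arc, and $t$ has order $e_z$ at $z$. By Claim 2, $\xi^*\Phi$ vanishes at $z$ to order at least $e_z\tau|\supp\gamma_z|$. By (\ref{def}), the sum of these numbers is $\tau|\Gamma|\rho$.

b) All the derivatives of $\Phi$ of order less than $\mu$ vanish along $\xi$. Hence, for a multi-index $\alpha$ with $|\alpha|=\mu$, the local expressions $\xi^*(\partial^\alpha\Phi)$ glue to a section of
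$$\bigotimes_{i=1}^n\xi_i^*(L\otimes K^{\alpha_i}).$$
Choose $\alpha$ so that this section is non zero. By transitivity each $\xi_i$ has degree $|\Gamma|d/n$. So the line bundle has degree $(n\lambda\tau+(2g-2)\mu)|\Gamma|d/n$.

By lemma \ref{ord} b), the order of the section at $z$ is at least
$$e_z\sum_{i\in\supp\gamma_z}(\tau-\alpha_i).$$
Since $\gamma_{z\delta}=\delta^{-1}\gamma_z\delta$ and $\Gamma$ is transitive, the sum of the $e_z$ over the points with $i\in\supp\gamma_z$ does not depend on $i$. By (\ref{def}) it equals $|\Gamma|\rho/n$. So the section has at least $(n\tau-\mu)|\Gamma|\rho/n$ zeros. This concludes the proof.
\end{proof}

\subsection{Proof of Theorem 2.}
In the solvable case take $\kappa=9$ and $\lambda=\lfloor3000\sqrt g\rfloor$. In the other case take $\kappa=3k^2$ and $\lambda=g-1$. By pr.~\ref{sparse}, $G$ is $\kappa$-sparse. In both cases the hypothesis on $g$ gives
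$$\lambda\leq g-1,\qquad\lambda^2\geq3(180\kappa)^2g,$$
so (\ref{lambda}) holds. Let $\Phi$ be given by Claim 2. Let $Z\subset C^n/G$ be the image of the union of $\{\Phi=0\}$ and of the diagonals $x_i=x_j$.

\medskip
i) A map $B\to C^n/G$ as in the statement gives an equivariant curve with $\xi^*\Phi\neq0$. By lemma \ref{RH} and lemma \ref{tech} a),
$$n'(2g(B)-2)\geq(2g-2-\lambda)d\geq(g-1)d>0.$$
Since $n'\leq n$, this proves i).

\medskip
ii) Suppose that $\CC\to C^n/G$ is non constant and that its image is not contained in $Z$. As in 2.1 b), we get a finite Galois covering of Riemann surfaces $p\colon\tilde D\to\CC$, with group $\Gamma\subset G$, and an equivariant map $\xi\colon\tilde D\to C^n$ with $\xi^*\Phi\neq0$. Let $I\neq\emptyset$ be the set of indices for which $\xi_i$ is non constant.

Give $C$ the metric $h(x)|dx|$ of curvature $-1$, so that $\nabla^2\log h=h^2$. Give $L$ a hermitian metric whose local holomorphic frames $\theta$ satisfy
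$$\nabla^2\log\|\theta\|=-\frac N{2g-2}\,h^2.$$
Let $t$ be the coordinate of $\CC$ and $\xi_i'=d\xi_i/dt$. Outside the ramification points of $p$, set
$$v=\|\xi^*\Phi\|^{1/\tau}\prod_{i\in I}\|\xi_i'\|,\qquad E=\sum_{i\in I}\|\xi_i'\|^2.$$
The function $E$ is $\Gamma$-invariant, so it is a function of $t$. Where $v>0$ we have
$$\nabla^2\log v=\Bigl(1-\frac\lambda{2g-2}\Bigr)E\geq\frac E2.$$
Since $\|\Phi\|$ is bounded on $C^n$, the inequality between arithmetic and geometric means gives $v^{2/|I|}\leq c_1E$ for a constant $c_1$.

Let $z$ be a ramification point over $t_0$. Near $z$ the first factor of $v$ is $O(|t-t_0|^{|\supp\gamma_z|})$, by Claim 2. The factor $\|\xi_i'\|$ is $o(|t-t_0|^{-1})$ if $i\in\supp\gamma_z$, and it is bounded otherwise. So $v$ extends continuously by $v(z)=0$. Therefore
$$w(t)=\prod_{p(z)=t}v(z)^{1/(|\Gamma||I|)}$$
is a continuous function on $\CC$, not identically zero. Where it is positive, it is smooth and satisfies $\nabla^2\log w\geq c_2w^2$, with a constant $c_2>0$.

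The Ahlfors--Schwarz lemma (see \cite{De}), applied on the disc with centre $t$ and radius $R$, gives $w(t)\leq2/(R\sqrt{c_2})$. Letting $R\to\infty$ we find $w=0$, a contradiction.\qed

\subsection{Proof of Theorem 1.}
The group $S_n$ has finitely many subgroups, so it is enough to treat one transitive solvable $G$. Take $\lambda=\lfloor3000\sqrt g\rfloor$ and $\Phi$ as above. Let $Z_G\subset C^n$ be the closed set of points where $\Phi$ has multiplicity at least $n\tau/4$.

A parametrization by radicals with group $G$ is an equivariant curve with $B=\PP^1$. By lemma \ref{RH}, $\rho\geq(2g-2)d$. If $\mu\leq n\tau$, lemma \ref{tech} b) gives
$$(n\tau-\mu)(2g-2)\leq n\lambda\tau+(2g-2)\mu.$$
Since $\lambda\leq g-1$, in any case $\mu\geq n\tau/4$. So the curve lies in $Z_G$.

Let $Y$ be a component of $Z_G$, of codimension $c$. Choose $n-c$ coordinates such that the projection $Y\to C^{n-c}$ is surjective. A general fibre $C^c$ of $C^n\to C^{n-c}$ meets $Y$, and $\Phi$ restricts on it to a non zero element of $V^{\otimes c}$.

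Such an element has multiplicity at most $cN$ at any point $(y_1,\dots,y_c)$. Indeed, choose for each $i$ a basis of $V$ whose members have distinct orders at $y_i$. These orders are at most $N$. The products of the basis elements have distinct leading monomials, of degree at most $cN$, so the terms of lowest degree in a non trivial linear combination cannot cancel.

Multiplicity does not decrease under restriction. Hence $c\lambda\tau\geq n\tau/4$, that is,
$$c\geq\frac n{4\lambda}\geq\frac n{12000\sqrt g}.$$
This concludes the proof.\qed

\medskip\noindent
{\bf Remark:} Theorems 1 and 2 hold for every curve of large genus, including the hyperelliptic ones, which do have parametrizations by radicals. So the exceptional sets cannot be omitted in this generality. By the proof above, Zariski's conjecture for $g\geq10^7$ would follow from this statement on a very general $C$: a non zero section of $L^{\boxtimes n}$ has multiplicity less than $n\deg L/(12000\sqrt g)$ at the general point of any curve in $C^n$ whose coordinates are non constant and pairwise distinct. We do not know whether this statement is true.

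\subsection{Hypersurfaces of general type.}
For $C=\PP^1$ and $G$ solvable, condition (\ref{lambda}) holds with $\lambda_0=1620^2<3\cdot10^6$. Through a pencil, this case applies to varieties of any dimension. We use the following result of Clemens and Ein, see \cite{Cl} and \cite{E}: {\it if $X\subset\PP^r$, $r\geq3$, is a very general hypersurface of degree $\delta\geq2r$, with hyperplane section $H$, then every non constant map $\pi\colon D\to X$ from a smooth projective curve satisfies $2g(D)-2\geq(\delta-2r)\deg\pi^*H$.}

\begin{teo}
Let $X\subset\PP^r$, $r\geq3$, be a very general hypersurface of degree $\delta\geq2r+3\cdot10^6$, and let $G\subset S_n$ be transitive and solvable. Then there is a proper closed subset $Z\subset X^n/G$ such that every non constant map $B\to X^n/G$ from a smooth projective curve, of degree $d$ and with image not contained in $Z$, satisfies
$$2g(B)-2\geq\frac{\delta-2r-\lambda_0}{n}\,d.$$
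In particular, the rational and elliptic curves of $X^n/G$ are not Zariski dense.
\end{teo}
\begin{proof}
Let $u$ be the rational map from $X$ onto $\PP^1$ given by a general pencil of hyperplanes. Let $\Phi$ be the section of Claim 2 on $(\PP^1)^n$, with $\lambda=\lambda_0$. Consider the tuples of $X^n$ which have two equal coordinates, or a coordinate in the base locus of $u$, or which satisfy $\Phi(u(x_1),\dots,u(x_n))=0$. They form a proper closed subset; let $Z$ be its image.

A map as in the statement gives an equivariant curve $\xi$ in $X^n$. Set $\xi'=(u\xi_1,\dots,u\xi_n)$. Then $\xi'^*\Phi\neq0$ and $\deg(u\xi_i)\leq\deg\xi_i^*H$. The count of zeros in lemma \ref{tech} a), which is valid also if $\xi'$ is constant, gives $\rho\leq\lambda_0d$. We conclude by lemma \ref{RH}, with $\epsilon=\delta-2r$.
\end{proof}

\end{document}
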